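\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[A short proof of the closed forms for box-like $L^q$-spectra]{$L^q$-spectra of box-like graph-directed self-affine measures: a short proof of the closed forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 28A80}
\keywords{$L^q$-spectrum, box dimension, self-affine measure, graph-directed system, double cover}

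\begin{abstract}
We give a short proof of the closed forms of Qiu and Wang for the $L^q$-spectra of planar graph-directed self-affine measures with diagonal or anti-diagonal linear parts. A double cover of the graph removes the anti-diagonal maps, and one comparison with a Markov measure then gives both the zero of the pressure and the spectrum. One clause of their main theorem is false as stated when its matrix is reducible. We give a counterexample, determine exactly when the clause holds, and prove a corrected formula valid for every system. When the matrix is irreducible, the minimum in their formula is the root of an equation involving only weights and determinants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Affine contractions $\psi_1,\dots,\psi_N$ of the plane, together with a positive probability vector $(p_i)$, determine a \emph{self-affine measure} $\mu=\sum_i p_i\,\psi_i\mu$. Here and below $\psi\mu$ stands for $\mu\circ\psi^{-1}$. The measure is \emph{box-like} if all linear parts are diagonal or anti-diagonal. The study of such systems goes back to the carpets of Bedford \cite{B84} and McMullen \cite{M84}. We are concerned with the following quantity.

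\begin{definition}
Let $\nu$ be a compactly supported probability measure on $\R^n$ and let $q\ge0$. Put $\cD_\delta(\nu)=\sum_Q\nu(Q)^q$, where $Q$ runs over the closed cubes of the $\delta$-mesh and $0^0=0$. The \emph{$L^q$-spectrum} of $\nu$ is
\[
\tau_\nu(q)=\lim_{\delta\to0}\frac{\log\cD_\delta(\nu)}{-\log\delta},
\]
provided that the limit exists. At $q=0$ it is the box dimension of the support.
\end{definition}

For diagonal systems satisfying the rectangular open set condition, Feng and Wang \cite{FW05} expressed the spectrum by a variational formula. Fraser \cite{F12,F16} allowed anti-diagonal maps and identified the spectrum with the zero of a pressure. In the diagonal case he found a closed form under an extra hypothesis, and asked whether the hypothesis can be dropped. Fraser, Lee, Morris and Yu \cite{FLMY21} showed that it cannot, and Kolossv\'ary \cite{K23} computed the spectrum in their example. In the presence of anti-diagonal maps, Morris \cite{M19} found a closed form for the box dimension.

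Qiu and Wang \cite{QW} treated all $q\ge0$ and all strongly connected graph-directed systems. Their proof builds a sub- and supermultiplicative theory of the pressure and evaluates its zero for diagonal systems. It then repeats the evaluation with a block matrix $\cG$ for general systems, and finally passes from words of fixed length to stopping words.

Our aim is a shorter proof. It has three steps.
\begin{enumerate}
\item The measures and their reflections in the diagonal of the square form a graph-directed family with \emph{diagonal} maps. So the general case follows from the diagonal one.
\item In the diagonal case, the modified singular value function is comparable to a Markov measure times one explicit factor, see \eqref{eq:key}. Every bound is read off from this factor.
\item These bounds hold for all partitions into cylinders at once. Words of fixed length give the pressure, and stopping words give the spectrum. No multiplicativity theory or transfer between the two is needed.
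\end{enumerate}

The first step also shows that \cite[Theorem 2.7(b)]{QW} cannot be proved exactly as stated: \emph{it is false for some systems with $\cG$ reducible} (Section \ref{sec:ex}). We prove part (a) of that theorem as stated, and part (b) as stated whenever $\cG$ is irreducible. For reducible $\cG$ we prove the correct formula, and we characterize the systems for which the stated one holds.

Several ingredients come from earlier work. The modified singular value function and the covering argument of Section \ref{sec:spectrum} are Fraser's \cite{F12,F16}, as are the maximum formula and the two endpoint criteria for a single diagonal system. The Markov measures, and the choice of a point of zero drift by the intermediate value theorem, are taken from \cite{QW}. Recording the orientation in a doubled set of states appears at the level of matrices in \cite{KM18,M19,QW}; we apply it to the measures themselves. Our lower bound is a form of the mass distribution principle. No result of \cite{QW} is used.

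\medskip
\noindent\textit{Basic setting and notation.}
\medskip

Let $(V,E)$ be a finite strongly connected directed graph with $E\neq\emptyset$. Loops and multiple edges are allowed. We write $E^k$ for the set of paths (or words) of length $k$, and $E^*=\bigcup_{k\ge1}E^k$. A path $w$ goes from the vertex $w^-$ to the vertex $w^+$.

Each edge $e$ carries a weight $p_e>0$, with $\sum_{e^-=v}p_e=1$ for every $v$. It also carries an affine map $\psi_e$ with linear part
\[
T_e=\begin{pmatrix}\pm a_e&0\\0&\pm b_e\end{pmatrix}
\quad\text{or}\quad
T_e=\begin{pmatrix}0&\pm a_e\\ \pm b_e&0\end{pmatrix},
\qquad 0<a_e,b_e<1 .
\]
These data determine unique compactly supported probability measures $\mu_v$ with
\begin{equation}\label{eq:mu}
\mu_v=\sum_{e^-=v}p_e\,\psi_e\mu_{e^+}\qquad(v\in V).
\end{equation}
Their supports $X_v$ are the attractors of the system. For $w=w_1\cdots w_k$ we put $\psi_w=\psi_{w_1}\circ\cdots\circ\psi_{w_k}$, and we define $p_w$ and $T_w$ as the corresponding products. Let $\alpha_*$ and $\alpha^*$ be the least and the greatest of all the numbers $a_e,b_e$.

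\begin{definition}
The \emph{rectangular open set condition} (ROSC) requires that, for each $v$, the sets $\psi_e((0,1)^2)$ with $e^-=v$ be pairwise disjoint subsets of $(0,1)^2$.
\end{definition}

Let $\pi_1,\pi_2$ be the coordinate projections. As in \cite{QW}, the formulas involve the spectra of projected measures. These exist by the following extension of a theorem of Peres and Solomyak \cite{PS00}.

\begin{proposition}[{\cite[Theorem 2.1]{F16}}]\label{prop:fraser}
Suppose that probability measures $\nu_v$ on $\R$ satisfy \eqref{eq:mu} on a strongly connected graph, with contracting similarities in place of the $\psi_e$. Then for each $q\ge0$ the spectrum $\tau_{\nu_v}(q)$ exists and is independent of $v$. No separation is required.
\end{proposition}

(In \cite{F16} all weights are less than $1$. A vertex with only one outgoing edge carries a point mass or a similar copy of another measure of the family, so it can be eliminated.)

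We use two textbook facts besides. By the Perron--Frobenius theorem, the spectral radius $\rho$ of an irreducible non-negative matrix is a simple eigenvalue with positive left and right eigenvectors; hence it and the normalized eigenvectors vary smoothly with the entries. By the ergodic theorem for irreducible finite Markov chains \cite[Theorem 1.10.2]{N97}, time averages of a function of the state converge almost surely to its mean under the stationary distribution.

We write $A\lesssim B$ if $A\le CB$, where $C$ does not depend on the word, its length, the partition or the scale under consideration. If also $B\lesssim A$, we write $A\asymp B$. For real $u$, put $u_\pm=\max\{\pm u,0\}$.

\section{Results}\label{sec:results}

From now on the system is as above and satisfies ROSC. We fix $q\ge0$ and omit it from the notation.

\begin{proposition}\label{prop:proj}
The spectra $\tau_1(v)$ and $\tau_2(v)$ of $\pi_1\mu_v$ and $\pi_2\mu_v$ exist, and $t:=\tau_1(v)+\tau_2(v)$ is independent of $v$. If all $T_e$ are diagonal, then $\tau_A:=\tau_1(v)$ and $\tau_B:=\tau_2(v)$ are both independent of $v$.
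\end{proposition}

Let $\alpha_1(w)\ge\alpha_2(w)$ be the side lengths of the rectangle $S_w=\psi_w([0,1]^2)$. Let $\tau_w$ be the spectrum of the projection of $\psi_w\mu_{w^+}$ onto the longer side. Define
\[
\varphi^s(w)=p_w^q\,\alpha_1(w)^{\tau_w}\alpha_2(w)^{s-\tau_w},\qquad
Z_k(s)=\sum_{w\in E^k}\varphi^s(w).
\]
When $S_w$ is a square, the choice of side does not affect $\varphi^s(w)$. The \emph{pressure} of \cite{F16,QW} is $P(s)=\lim_k Z_k(s)^{1/k}$.

\begin{theorem}\label{thm:spectrum}
There is exactly one real number $\gamma$ for which $Z_k(\gamma)^{1/k}\to1$. For every $v\in V$, the spectrum $\tau_{\mu_v}(q)$ exists and equals $\gamma$.
\end{theorem}

The next two theorems evaluate $\gamma$.

\medskip
\noindent\textit{Non-rotational setting.}
\medskip

Suppose that all $T_e$ are diagonal. Let $F_{x,y}$ be the irreducible $E\times E$ matrix with
\[
F_{x,y}(d,e)=\begin{cases}p_e^qa_e^xb_e^y&\text{if }d^+=e^-,\\0&\text{otherwise.}\end{cases}
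\]
The curve $\cC=\{(x,y):\rho(F_{x,y})=1\}$ is the graph of a decreasing bijection of $\R$ (Lemma \ref{lem:curve}). Define $\gamma_A$ and $\gamma_B$ by requiring that
\[
z_A=(\tau_A,\gamma_A-\tau_A)\quad\text{and}\quad z_B=(\gamma_B-\tau_B,\tau_B)
\]
lie on $\cC$. Let $\Gamma$ be the closed arc of $\cC$ between these points. It can be described by the range of either coordinate.

For $z\in\cC$, choose positive vectors with $\ell F_z=\ell$, $F_zr=r$ and $\sum_e\ell_er_e=1$. Put
\[
f_e(z)=\ell_er_e,\qquad \Delta(z)=\sum_{e\in E}f_e(z)\log(a_e/b_e).
\]
We call $\Delta(z)$ the \emph{drift} at $z$.

\begin{theorem}\label{thm:diag}
Suppose that all $T_e$ are diagonal. Then $\gamma_A-t$ and $\gamma_B-t$ have the same sign.
\begin{itemize}
\item[(a)] If $\gamma_A,\gamma_B\le t$, then $\gamma=\max\{\gamma_A,\gamma_B\}=\max_\Gamma(x+y)$.
\item[(b)] If $\gamma_A,\gamma_B\ge t$, then $\gamma=\min_\Gamma(x+y)$. More precisely:
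\begin{itemize}
\item[(b1)] if $\Delta(z_A)\ge0$, then $\gamma=\gamma_A$;
\item[(b2)] if $\Delta(z_B)\le0$, then $\gamma=\gamma_B$;
\item[(b3)] otherwise $\Delta$ vanishes at some $(x,y)\in\Gamma$, and $\gamma=x+y<\min\{\gamma_A,\gamma_B\}$.
\end{itemize}
\end{itemize}
\end{theorem}

\medskip
\noindent\textit{General setting.}
\medskip

Following \cite{QW}, let $\cG_{x,y}$ be the $E\times E$ array of $2\times2$ blocks defined as follows. The $(d,e)$ block vanishes unless $d^+=e^-$. In that case, writing $\tau_j=\tau_j(e^+)$, it is
\[
p_e^q\begin{pmatrix}a_e^{x+\tau_1}b_e^{y-\tau_1}&0\\0&b_e^{x+\tau_2}a_e^{y-\tau_2}\end{pmatrix}
\quad\text{or}\quad
p_e^q\begin{pmatrix}0&a_e^{x+\tau_2}b_e^{y-\tau_2}\\ b_e^{x+\tau_1}a_e^{y-\tau_1}&0\end{pmatrix},
\]
according as $T_e$ is diagonal or anti-diagonal.

We shall see that $\cG$ is irreducible exactly when $T_w$ is anti-diagonal for some closed path $w$. In that case put $\cB=\cG$. Otherwise $\cG$ is, after reordering the indices, a direct sum of two irreducible matrices, and $\cB$ denotes either of them.

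Define $\hat\gamma$ by $\rho(\cG_{0,\hat\gamma})=1$. The curve $\{\rho(\cG_{x,y})=1\}$ is again the graph of a decreasing bijection, and it passes through $(0,\hat\gamma)$ and $(\hat\gamma-t,t)$. Let $\hat\Gamma$ be its closed arc between these points. Thus $\hat\Gamma$ is the part of the curve where $x$ lies between $0$ and $\hat\gamma-t$, or equivalently where $y$ lies between $t$ and $\hat\gamma$. The main result is the following.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] If $\hat\gamma\le t$, then $\gamma=\hat\gamma=\max_{\hat\Gamma}(x+y)$.
\item[(b)] If $\hat\gamma>t$, then
\begin{equation}\label{eq:correct}
\gamma=\min\{x+y:\rho(\cB_{x,y})=1,\ x\ge0,\ y\ge t\}.
\end{equation}
When $\cG$ is irreducible, this says that
\begin{equation}\label{eq:QW}
\gamma=\min_{\hat\Gamma}(x+y).
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:det}
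Suppose that $\cG$ is irreducible and $\hat\gamma>t$. Then $\gamma$ is the unique $s$ for which the $V\times V$ matrix
\[
D_s(v,v')=\sum_{e^-=v,\ e^+=v'}p_e^q\,|\det T_e|^{s/2}
\]
has spectral radius $1$. For a graph with one vertex, the equation is $\sum_ep_e^q|\det T_e|^{s/2}=1$.
\end{corollary}

\begin{corollary}\label{cor:box}
For every $v$, $\dim_BX_v$ is the value of $\hat\gamma$ at $q=0$.
\end{corollary}

\begin{remark}\label{rem:compare}
Theorems \ref{thm:spectrum} and \ref{thm:diag} are \cite[Theorems 2.2 and 2.3]{QW}, except that the strict inequality in (b3) is proved there only for one vertex. The main theorem \cite[Theorem 2.7]{QW} consists of Theorem \ref{thm:main}(a) and the assertion of \eqref{eq:QW} for all systems with $\hat\gamma>t$. In the reducible case, the argument in \cite[Section 5.1]{QW} conjugates both summands of $\cG$ to stochastic matrices. This requires both to have spectral radius $1$, whereas in general only one does. Proposition \ref{prop:criterion} decides when \eqref{eq:QW} holds.
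\end{remark}

\section{Pressure functions}\label{sec:pressure}

We first remove the anti-diagonal maps. Let $R=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Put $\varepsilon_e=0$ if $T_e$ is diagonal and $\varepsilon_e=1$ otherwise. The \emph{double cover} has vertex set $V\times\mathbb Z/2$ and edge set $E\times\mathbb Z/2$. The edge $(e,j)$ goes from $(e^-,j+\varepsilon_e)$ to $(e^+,j)$, and carries the weight $p_e$ and the map
\[
\psi_{(e,j)}=R^{j+\varepsilon_e}\circ\psi_e\circ R^j .
\]
Let $\kappa$ be the automorphism $j\mapsto j+1$ of this graph.

\begin{lemma}\label{lem:cover}
The double cover has diagonal linear parts and satisfies ROSC. Its measures are $\mu_{(v,j)}=R^j\mu_v$. It is strongly connected if $T_w$ is anti-diagonal for some closed path $w$. Otherwise it is the disjoint union of two strongly connected graphs, exchanged by $\kappa$, each with exactly one vertex over every $v\in V$.
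\end{lemma}

\begin{proof}
The matrix $R^{j+\varepsilon_e}T_eR^j$ is diagonal, and $R$ preserves $(0,1)^2$. Applying $R^i$ to \eqref{eq:mu} gives the equation for $R^i\mu_v$ on the cover.

A path $w$ has exactly one lift starting at each vertex over $w^-$, and the lift changes the second coordinate exactly when $T_w$ is anti-diagonal. Every edge of $E$ begins some closed path $w$, and both lifts of $ww$ are closed. So every edge of the cover lies on a closed path, and the connected components are strongly connected. Lifting paths shows that each component has a vertex over every $v$. There is therefore one component if some $(v,0)$ is joined to $(v,1)$, and there are two, as described, if not.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:proj}]
For a diagonal system, apply Proposition \ref{prop:fraser} to $\{\pi_1\mu_v\}$ and to $\{\pi_2\mu_v\}$. In general, apply the diagonal case to a component of the cover. It contains $\mu_v$ or $R\mu_v$ for each $v$, and $R$ only exchanges the two projections.
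\end{proof}

Let $K$ be a component of the cover. Every word $w$ has the same number $n\in\{1,2\}$ of lifts in $K$. For a lift $\hat w$, the rectangle $S_{\hat w}$ and the measure $\psi_{\hat w}\mu_{\hat w^+}$ are the images of $S_w$ and $\psi_w\mu_{w^+}$ under one power of $R$. Hence $\varphi^s(\hat w)=\varphi^s(w)$, and
\begin{equation}\label{eq:transfer}
Z_k^K(s)=nZ_k(s),
\end{equation}
where $Z_k^K$ is the sum formed in $K$.

Next we give a criterion for identifying $\gamma$. Let $\Omega_v$ be the set of infinite paths starting at $v$, and let $[w]$ be the set of infinite paths beginning with $w$. A \emph{cut} at $v$ is a finite set $W\subset E^*$ whose cylinders $[w]$ partition $\Omega_v$.

\begin{definition}
A number $s$ is an \emph{upper exponent} if $\sum_{w\in W}\varphi^s(w)\lesssim1$ for all cuts $W$. It is a \emph{lower exponent} if, for each $h>0$, we have $\sum_{w\in W}\varphi^{s-h}(w)\gtrsim1$ for all cuts $W$, with a constant that may depend on $h$.
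\end{definition}

\begin{lemma}\label{lem:exponent}
No lower exponent exceeds an upper exponent. If $s$ is both, then $s$ is the unique number with $Z_k(s)^{1/k}\to1$.
\end{lemma}

\begin{proof}
The set $E^k$ is a disjoint union of $\#V$ cuts. Since $\varphi^{s+h}=\varphi^s\alpha_2^h$, we have
\begin{equation}\label{eq:shift}
\alpha_*^{kh}Z_k(s)\le Z_k(s+h)\le(\alpha^*)^{kh}Z_k(s)\qquad(h>0).
\end{equation}
If $s$ is an upper exponent, then $Z_k(s+h)\to0$ for all $h>0$, which gives the first claim. If $s$ is also a lower exponent, then $\alpha_*^{kh}\lesssim Z_k(s)\lesssim1$ for each $h>0$, so $Z_k(s)^{1/k}\to1$. Uniqueness follows from \eqref{eq:shift}.
\end{proof}

\section{Closed forms in the non-rotational setting}\label{sec:diag}

In this section all $T_e$ are diagonal. The width and height of $S_w$ are then $a_w=a_{w_1}\cdots a_{w_k}$ and $b_w=b_{w_1}\cdots b_{w_k}$.

\subsection{Notation and lemmas}
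For a point $z=(x,y)$ we write
\[
\xi=x-\tau_A,\qquad\eta=y-\tau_B .
\]
Gelfand's formula gives
\begin{equation}\label{eq:gelfand}
\rho(F_{x,y})=\lim_{k\to\infty}\Big(\sum_{w\in E^k}p_w^qa_w^xb_w^y\Big)^{1/k}.
\end{equation}

\begin{lemma}\label{lem:curve}
\leavevmode
\begin{itemize}
\item[(i)] In each variable, $\rho(F_{x,y})$ decreases continuously and strictly from $\infty$ to $0$. So $\cC$ is the graph of a decreasing bijection $y(x)$.
\item[(ii)] The numbers $\gamma_A-t$, $\gamma_B-t$ and $\rho(F_{\tau_A,\tau_B})-1$ have the same sign. If they are $\le0$, then $\Gamma=\cC\cap\{\xi,\eta\le0\}$. If they are $\ge0$, then $\Gamma=\cC\cap\{\xi,\eta\ge0\}$.
\item[(iii)] The drift $\Delta$ is continuous on $\cC$, and $\frac{d}{dx}(x+y(x))$ has the sign of $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:gelfand}, increasing either variable by $h>0$ multiplies $\rho$ by a factor in $[\alpha_*^h,(\alpha^*)^h]$. This proves (i). In the coordinates $(\xi,\eta)$ we have $z_A=(0,\gamma_A-t)$ and $z_B=(\gamma_B-t,0)$, so (ii) follows from (i).

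The Perron data are smooth in $(x,y)$. On $\cC$ we have $\partial_x\rho=\ell(\partial_xF)r=\sum_ef_e\log a_e$, and likewise $\partial_y\rho=\sum_ef_e\log b_e$. Implicit differentiation gives $1+y'(x)=\Delta/\sum_ef_e\log(1/b_e)$, which proves (iii).
\end{proof}

The next lemma contains all the estimates needed for the closed forms.

\begin{lemma}\label{lem:key}
Let $z=(x,y)\in\cC$.
\begin{itemize}
\item[(i)] If $\xi,\eta\ge0$, then $x+y$ is an upper exponent.
\item[(ii)] The number $\max\{\gamma_A,\gamma_B\}$ is an upper exponent.
\item[(iii)] If $\xi\,\Delta(z)_++\eta\,\Delta(z)_-\le0$, then $x+y$ is a lower exponent.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\PP_z$ be the law of the irreducible Markov chain on $E$ with transition probabilities $F_z(d,e)r_e/r_d$, started from its stationary distribution $f(z)$. For $w\in E^k$,
\[
\PP_z[w]=\ell_{w_1}F_z(w_1,w_2)\cdots F_z(w_{k-1},w_k)\,r_{w_k}\asymp p_w^qa_w^xb_w^y .
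\]
By definition, $\varphi^{x+y}(w)$ equals $p_w^qa_w^xb_w^y(b_w/a_w)^\xi$ if $a_w\ge b_w$, and $p_w^qa_w^xb_w^y(a_w/b_w)^\eta$ if $a_w\le b_w$. With $L(w)=\log(a_w/b_w)$, this gives
\begin{equation}\label{eq:key}
\varphi^{x+y}(w)\asymp\PP_z[w]\,\exp\big(-\xi L(w)_+-\eta L(w)_-\big).
\end{equation}

(i) The exponential factor is at most $1$, and the cylinders of a cut are disjoint.

(ii) Let $s=\max\{\gamma_A,\gamma_B\}$. We have $\xi=0$ at $z_A$. So if $L(w)\ge0$, then \eqref{eq:key} gives $\varphi^s(w)\le\varphi^{\gamma_A}(w)\asymp\PP_{z_A}[w]$. Similarly $\varphi^s(w)\lesssim\PP_{z_B}[w]$ if $L(w)\le0$. Now sum over a cut.

(iii) Fix $h>0$, and write $\omega|k$ for the first $k$ edges of an infinite path $\omega$. By the ergodic theorem, $L(\omega|k)/k\to\Delta(z)$ for $\PP_z$-almost every $\omega$. For such $\omega$, the hypothesis and \eqref{eq:key} give
\[
\frac{\varphi^{x+y-h}(\omega|k)}{\PP_z[\omega|k]}\ \ge\ (\alpha^*)^{-kh}\,e^{-o(k)}\longrightarrow\infty .
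\]
So the infimum of this ratio over $k\ge1$ is almost surely positive. Each $\Omega_v$ has positive measure. We can therefore choose $c>0$ so that the set $G$ on which the infimum is at least $c$ satisfies $\PP_z(G\cap\Omega_v)\ge c$ for all $v$. For any cut $W$ at $v$,
\[
\sum_{w\in W}\varphi^{x+y-h}(w)\ \ge\ c\sum_{w\in W,\ [w]\cap G\ne\emptyset}\PP_z[w]\ \ge\ c\,\PP_z(G\cap\Omega_v)\ \ge\ c^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:diag}}
The statement about signs is in Lemma \ref{lem:curve}(ii). In each case we find a number that is both an upper and a lower exponent. By Lemma \ref{lem:exponent}, $\gamma$ then exists and equals this number.

(a) Here $\xi,\eta\le0$ on $\Gamma$. By Lemma \ref{lem:key}(iii), every value of $x+y$ on $\Gamma$ is a lower exponent. One of these values, $\max\{\gamma_A,\gamma_B\}$, is an upper exponent by Lemma \ref{lem:key}(ii). So it equals $\gamma$ and is the largest of them.

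(b) Here $\xi,\eta\ge0$ on $\Gamma$. By Lemma \ref{lem:key}(i), every value of $x+y$ on $\Gamma$ is an upper exponent. If one of them is a lower exponent, it equals $\gamma$ and is the smallest of them.

Lemma \ref{lem:key}(iii) applies at $z_A$ if $\Delta(z_A)\ge0$, because $\xi=0$ there. It applies at $z_B$ if $\Delta(z_B)\le0$, because $\eta=0$ there. In the remaining case $\Delta(z_A)<0<\Delta(z_B)$. Then $\Delta$ has a zero on $\Gamma$, and the lemma applies at that zero. Moreover, by Lemma \ref{lem:curve}(iii), $x+y$ decreases strictly on entering $\Gamma$ from either endpoint. This gives the strict inequality in (b3).
\qed

\section{Closed forms in the general setting}\label{sec:general}

\subsection{Notation and lemmas}
Index the rows and columns of $\cG$ by the edges $(e,j)$ of the double cover, with $j=0$ first in each block. For $\hat e=(e,j)$, let $a_{\hat e}$ and $b_{\hat e}$ be the horizontal and vertical ratios of $\psi_{\hat e}$. They are $(a_e,b_e)$ if $j=\varepsilon_e$, and $(b_e,a_e)$ otherwise. Comparing with the four non-zero entries in the definition of $\cG$, we find
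\begin{equation}\label{eq:entries}
\cG_{x,y}(\hat d,\hat e)=\begin{cases}p_e^q\,a_{\hat e}^{x+\tau}\,b_{\hat e}^{y-\tau}&\text{if }\hat d^+=\hat e^-,\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\tau$ is the spectrum of $\pi_1\mu_{\hat e^+}$. So the irreducible summands of $\cG$ correspond to the components of the cover, and Lemma \ref{lem:cover} gives the description stated in Section \ref{sec:results}.

Let $K$ be the component corresponding to $\cB$. It is a strongly connected diagonal system, and from now on $\tau_A,\tau_B,\gamma_A,\gamma_B,F,\cC,\Gamma,\Delta$ refer to $K$. We have $t=\tau_A+\tau_B$. By \eqref{eq:transfer} and Section \ref{sec:diag}, the number $\gamma$ of the original system exists, is unique, and equals that of $K$.

\begin{lemma}\label{lem:G}
We have $\cB_{x,y}=F_{x+\tau_A,\,y-\tau_A}$ and
\begin{equation}\label{eq:max}
\rho(\cG_{x,y})=\max\big\{\rho(F_{x+\tau_A,\,y-\tau_A}),\ \rho(F_{y-\tau_B,\,x+\tau_B})\big\}.
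\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:entries} we have $\tau=\tau_A$ on $K$, which gives the first claim. The map $\kappa$ exchanges the two ratios and the two projections. So the summand of $\cG_{x,y}$ on $\kappa K$, relabelled by $\kappa$, is $F_{y-\tau_B,\,x+\tau_B}$. Either $K=\kappa K$ is the whole cover, or $\cG$ is the direct sum of these two summands. In both cases \eqref{eq:max} follows.
\end{proof}

In particular, $\rho(\cG_{x,y})$ has the monotonicity described in Lemma \ref{lem:curve}(i), and it is invariant under $(x,y)\mapsto(y-t,x+t)$. This justifies the definitions of $\hat\gamma$ and $\hat\Gamma$. Taking $x=0$ in \eqref{eq:max} gives
\begin{equation}\label{eq:gammahat}
\hat\gamma=\max\{\gamma_A,\gamma_B\}.
\end{equation}

\subsection{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:det}, \ref{cor:box}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
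(a) By \eqref{eq:gammahat} and Theorem \ref{thm:diag}(a), $\gamma=\hat\gamma$. Let $(x,y)\in\hat\Gamma$, so that $x\le0$ and $y\le t$. The two points in \eqref{eq:max} both satisfy $\xi,\eta\le0$ and have coordinate sum $x+y$. One of them lies on $\cC$, hence on $\Gamma$. Therefore $x+y\le\gamma$, with equality at $(0,\hat\gamma)$.

(b) By \eqref{eq:gammahat}, Theorem \ref{thm:diag}(b) applies to $K$. The map $(x,y)\mapsto(x+\tau_A,y-\tau_A)$ preserves the coordinate sum and carries the constraint set in \eqref{eq:correct} onto $\cC\cap\{\xi,\eta\ge0\}=\Gamma$. This proves \eqref{eq:correct}. If $\cB=\cG$, the constraint set is $\hat\Gamma$.
\end{proof}

The right side of \eqref{eq:QW} can be evaluated for every system.

\begin{proposition}\label{prop:criterion}
Suppose that $\hat\gamma>t$. Let $u>0$ be the number for which $z_*=(\tau_A+u,\tau_B+u)$ lies on $\cC$. Then $\min_{\hat\Gamma}(x+y)=t+2u$. Formula \eqref{eq:QW} holds if and only if $\Delta(z_*)=0$.
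\end{proposition}

\begin{proof}
The number $u$ exists, is unique and is positive by Lemma \ref{lem:curve}(i),(ii). By \eqref{eq:max}, $(u,t+u)\in\hat\Gamma$. For any $(x,y)\in\hat\Gamma$, the midpoint of the two points in \eqref{eq:max} is $(\tau_A+m,\tau_B+m)$, where $m=(x+y-t)/2$. Apply $\sqrt{AB}\le(A+B)/2$ to each term in \eqref{eq:gelfand}. This shows that $\rho(F)\le1$ at the midpoint, so $m\ge u$. The first claim follows.

If $\Delta(z_*)=0$, then $\gamma=t+2u$ by Lemmas \ref{lem:key} and \ref{lem:exponent}. If not, then by Lemma \ref{lem:curve}(iii) the interior point $z_*$ of $\Gamma$ does not minimize $x+y$, so $\gamma<t+2u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
Here $K$ contains both $\mu_v$ and $R\mu_v$, so $\tau_A=\tau_B=t/2$. By \eqref{eq:QW} and Proposition \ref{prop:criterion}, $z_*=(\gamma/2,\gamma/2)$. For $x=y=s/2$, the sum in \eqref{eq:gelfand} for $K$ is $2\sum_{w\in E^k}p_w^q|\det T_w|^{s/2}$. Hence $\rho(F_{s/2,s/2})=\rho(D_s)$. This is strictly decreasing in $s$ and equals $1$ at $s=\gamma$.
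\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:box}]
Let $q=0$. Then $\cD_\delta(\mu_v)\le\cD_\delta(\pi_1\mu_v)\,\cD_\delta(\pi_2\mu_v)$, so Theorem \ref{thm:spectrum}, proved below, gives $\dim_BX_v=\gamma\le t$. If $\hat\gamma>t$, then $\rho(\cB_{0,t})>1$, and \eqref{eq:correct} would give $\gamma>t$. So Theorem \ref{thm:main}(a) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:spectrum}}\label{sec:spectrum}

Existence and uniqueness of $\gamma$ have been shown. Since $R$ preserves the $\delta$-mesh, $\mu_v$ and $R\mu_v$ have the same sums $\cD_\delta$. Passing to $K$, we may therefore assume that the system is diagonal. By Section \ref{sec:diag}, $\gamma$ is then both an upper and a lower exponent. We use repeatedly that, for a bounded number of terms $c_j\ge0$,
\begin{equation}\label{eq:power}
\Big(\sum_jc_j\Big)^q\asymp\sum_jc_j^q .
\end{equation}

Fix $v$ and $0<\delta<1$. Stop each path from $v$ at the first word $w$ with $\alpha_2(w)<\delta$. These words form a cut $W_\delta$, on which $\alpha_*\delta\le\alpha_2(w)<\delta$. Iterating \eqref{eq:mu} gives
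\[
\mu_v=\sum_{w\in W_\delta}p_w\,\psi_w\mu_{w^+}.
\]
By ROSC, $\psi_w\mu_{w^+}$ is carried by $S_w$, and these rectangles have disjoint interiors. If $S_w$ meets a mesh square $Q$, then it contains a square of side $\alpha_*\delta$ lying in the square of side $3\delta$ concentric with $Q$. Comparing areas, $Q$ meets at most $9\alpha_*^{-2}$ of the rectangles. By \eqref{eq:power},
\begin{equation}\label{eq:split}
\cD_\delta(\mu_v)\asymp\sum_{w\in W_\delta}p_w^q\,\cD_\delta(\psi_w\mu_{w^+}).
\end{equation}

Let $w\in W_\delta$, and suppose that $a_w\ge b_w$; the other case is symmetric. The rectangle $S_w$ meets at most two rows of the mesh. So projecting $\psi_w\mu_{w^+}$ by $\pi_1$ changes $\cD_\delta$ by a bounded factor. The projection is a similar copy of $\pi_1\mu_{w^+}$ with ratio $a_w$, and the similarity pulls the $\delta$-mesh back to a translate of the $(\delta/a_w)$-mesh. Translating a mesh also changes the sum by a bounded factor, by \eqref{eq:power}, since each cell of one mesh meets at most three of the other. Thus
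\[
\cD_\delta(\psi_w\mu_{w^+})\asymp\cD_\lambda(\pi_1\mu_{w^+}),\qquad \lambda=\delta/a_w\in[\delta,\alpha_*^{-1}].
\]
Fix $h>0$. By the definition of $\tau_A$, the right side lies between constant multiples of $\lambda^{-\tau_A+h}$ and $\lambda^{-\tau_A-h}$, uniformly for $0<\lambda\le\alpha_*^{-1}$. Since $b_w\asymp\delta$, we also have $p_w^q\lambda^{-\tau_A}\asymp\delta^{-s}\varphi^s(w)$ for each fixed $s\in\R$. Substituting in \eqref{eq:split} and using $\lambda\ge\delta$, we obtain
\[
\delta^{-s+h}\sum_{w\in W_\delta}\varphi^s(w)\ \lesssim\ \cD_\delta(\mu_v)\ \lesssim\ \delta^{-s-h}\sum_{w\in W_\delta}\varphi^s(w).
\]
Take $s=\gamma-h$ in the first inequality and $s=\gamma$ in the second. This gives
\[
\delta^{-\gamma+2h}\lesssim\cD_\delta(\mu_v)\lesssim\delta^{-\gamma-h}.
\]
As $h>0$ is arbitrary, $\tau_{\mu_v}(q)=\gamma$.
\qed

\section{Examples}\label{sec:ex}

The following examples show that $\cB$ cannot be replaced by $\cG$ in \eqref{eq:correct}.

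\begin{example}\label{ex:one}
Take one vertex, weights $(\frac12,\frac12)$, $q=2$, and the maps
\[
\psi_1(u_1,u_2)=\Big(\frac{u_1}2,\frac{u_2}4\Big),\qquad
\psi_2(u_1,u_2)=\Big(\frac{u_1+1}2,\frac{u_2+3}4\Big).
\]
ROSC holds. The measure $\pi_1\mu$ is Lebesgue measure on $[0,1]$, and $\pi_2\mu$ is the uniform measure on the Cantor set with ratio $\frac14$. So $\tau_A=-1$, $\tau_B=-\frac12$ and $t=-\frac32$.

At scale $4^{-k}$, each of the $2^k$ rectangles of level $k$ is a row of $2^k$ mesh squares, each of mass $4^{-k}$. Mesh lines carry no mass. Hence $\cD_{4^{-k}}(\mu)=4^{-k}$ and $\tau_\mu(2)=-1$. Also $Z_k(s)=4^{-k(s+1)}$, so $\gamma=-1$ directly from its definition.

On the other hand,
\[
\rho(\cG_{x,y})=\max\big\{2^{-x-2y-2},\ 2^{-2x-y-1/2}\big\},
\]
so $\hat\gamma=-\frac12>t$. If $\rho(\cG_{x,y})=1$, then $x+2y\ge-2$ and $2x+y\ge-\frac12$. Adding these gives $x+y\ge-\frac56$, with equality at $(\frac13,-\frac76)\in\hat\Gamma$. Thus \eqref{eq:QW} gives the wrong value $-\frac56$. Formula \eqref{eq:correct}, applied to the first summand, minimizes $x+y$ subject to $x+2y=-2$ and $0\le x\le1$. It gives $-1$.
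\end{example}

\begin{example}
Requiring anti-diagonal maps does not restore \eqref{eq:QW}. Take two vertices. Join the first to the second by two edges with maps $\psi_1\circ R$ and $\psi_2\circ R$. Join the second to the first by two edges with maps $R\circ\psi_1$ and $R\circ\psi_2$. Give every edge the weight $\frac12$, and let $q=2$.

All four maps are anti-diagonal, and the two measures are $\mu$ and $R\mu$. One component of the double cover carries the maps $\psi_1,\psi_2$ at each of its two vertices. By \eqref{eq:gelfand} and \eqref{eq:max}, $\rho(\cG_{x,y})$ is the same as in Example \ref{ex:one}. Again $\gamma=-1$, while the right side of \eqref{eq:QW} is $-\frac56$.
\end{example}

\end{document}
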